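\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection.\alph{equation}}
\def\Tr{\operatorname{Tr}}
\def\tr{\operatorname{tr}}
\def\gt{\tilde\gamma}
\def\ba{\mathbf a}
\def\bb{\mathbf b}
\def\bn{\mathbf n}
\def\br{\mathbf r}
\def\bv{\mathbf v}
\def\cA{\mathcal A}
\def\cJ{\mathcal J}
\def\bint{\int_{\partial M}dy\,}
\begin{document}
\title[Chiral bag coefficients of all orders]{Heat kernel coefficients of all orders for chiral bag boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be an operator of Dirac type on a compact manifold of even dimension $m$, with chiral bag boundary conditions of angle $\theta$. We reduce every smeared heat kernel coefficient $a_n$ of $P^2$ to its Dirichlet value and a finite algebraic recursion. We prove that $a_n$ is a rational function of $e^\theta$, apart from a term linear in $\theta$ with rational coefficient, which occurs only for even $n\ge m$. For a scalar smearing function we evaluate $a_3$ completely, and we evaluate $a_4$ for twisted Dirac operators when $m\ge4$. This gives the local conformal anomaly in dimension four for every $\theta$.
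\end{abstract}
\maketitle

\section{Introduction}

The chiral bag conditions are a family of local boundary conditions for operators of Dirac type, labelled by a real angle $\theta$. When $\theta\neq0$, the induced condition for the squared operator contains tangential derivatives with non-commuting coefficients, and the standard heat kernel formulae do not apply. Three lines of earlier work bear on the problem.

\medskip\noindent
(i) Strong ellipticity was proved in \cite{BGKS}, where the heat kernel of a cylinder was also found. Coefficients on the Euclidean ball were calculated in \cite{EK}. In dimensions $2$, $4$ and $6$ they were seen to be elementary functions of $\theta$.

\medskip\noindent
(ii) On a general manifold, Esposito, Gilkey and Kirsten \cite{EGK} determined $a_1$ and $a_2$. The two leading coefficients of $\Tr(fPe^{-tP^2})$ were found in \cite{KKSW}. Gilkey and Kirsten \cite{GK} showed that the unsmeared coefficient $a_m$ does not depend on $\theta$ if $P$ reverses chirality. Ivanov, Kurkov and Vassilevich \cite{IKV} allowed $\theta$ to vary. For flat four-manifolds with totally geodesic boundary they computed the electromagnetic terms, and some others, in the chiral and parity anomalies.

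\medskip\noindent
(iii) For oblique boundary conditions with commuting coefficients, $a_3$ was obtained in \cite{DK}. Barvinsky and Nesterov \cite{BN} recovered the leading oblique terms by comparison with the Dirichlet problem through an operator on the boundary. This comparison also underlies the gluing formulae of \cite{BFK,KL}.

\medskip
We treat all orders on a general manifold, in the setting of \cite{EGK}. Let $M$ be a compact oriented Riemannian manifold of even dimension $m$ with smooth boundary, and put $d=m-1$. Let $V$ be a Clifford module bundle of rank $d_V$, with skew-adjoint $\gamma_i$ satisfying $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$. Let $\nabla$ be a compatible unitary connection with curvature $\Omega_{ij}$, and let $P=\gamma_i\nabla_i+\psi$. We take $e_m$ to be the inward unit normal and set
$$
\gt=i^{m/2}\gamma_1\cdots\gamma_m,\quad \chi=-\gt\gamma_m,\quad \Theta=e^{\theta\gt},\quad c=\cosh\theta,\quad s=\sinh\theta .
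$$
The chiral bag condition is $\Theta\chi\varphi=\varphi$ on $\partial M$. For $P^2$ it is imposed on both $\varphi$ and $P\varphi$. If $F$ is a smooth endomorphism of $V$, then by \cite{BGKS} and the general theory \cite{Gil} there is an expansion with locally computable coefficients,
\begin{equation}
\Tr_{L^2}\bigl(Fe^{-tP^2}\bigr)\sim\sum_{n\ge0}t^{(n-m)/2}a_n(F,\theta).
\end{equation}
We write $a_n^D(F)$ for the coefficients of $P^2$ with Dirichlet conditions. The letter $f$ always denotes a scalar function.

Near the boundary the metric is $dx^2+h_x$, and a prime denotes the covariant derivative along $\partial_x=e_m$. Let $L=-\frac12h^{-1}h'$ and $H=\tr L$, so that $L$ is the identity on the boundary of the unit ball. Indices $a,b,\dots$ are tangential, and a colon denotes covariant differentiation on $\partial M$. The Ricci and scalar curvatures are $\rho,\tau$ for $M$ and $\hat\rho,\hat\tau$ for $\partial M$; they are positive on spheres. We have
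\begin{equation}\label{gauss}
L'_{ab}=(L^2)_{ab}+R_{ammb},\qquad \tau=\hat\tau+2\rho_{mm}-H^2+\tr L^2 .
\end{equation}

We also use the conformal variation of \cite{BG,EGK}. The operator $e^{-(m+1)\epsilon f/2}Pe^{(m-1)\epsilon f/2}$ is of Dirac type for the metric $e^{2\epsilon f}g$. Its potential is $e^{-\epsilon f}\psi$ and its connection is $\nabla_X-\frac\epsilon2(\gamma(X)\gamma(\nabla f)+Xf)$. It is conjugate to $e^{-\epsilon f}P$, and its domain does not depend on $\epsilon$. Writing $\delta_f$ for the derivative at $\epsilon=0$, we get $\delta_f\Tr e^{-tP^2}=-2t\partial_t\Tr(fe^{-tP^2})$, that is,
\begin{equation}\label{conf}
\delta_fa_n(1,\theta)=(m-n)\,a_n(f,\theta).
\end{equation}

In Section 2 we find the dependence of every $a_n(F,\theta)$ on $\theta$ (Theorem \ref{thm:all}). The starting point is the comparison used in \cite{BFK,BN}. In Section 3 we state the formula for $a_3$ in the full generality of \cite{EGK} (Theorem \ref{thm:a3}) and the formula for $a_4$ when $\psi=0$ (Theorem \ref{thm:a4}). They are proved by special case calculations in Section 4 and conformal rescalings in Section 5. Section 6 contains concluding remarks.

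\section{General form of the coefficients}

For integers $p$ and $q\ge0$ put
$$
\Phi^\nu_{p,q}=\frac{{}_2F_1(-\nu,q;q+\frac p2;-s^2)}{\Gamma(q+\frac p2)},
$$
understood by continuity at the poles of $\Gamma$. For $p,q\ge1$, Euler's integral gives
\begin{equation}\label{euler}
\Phi^\nu_{p,q}=\frac1{\Gamma(\frac p2)\Gamma(q)}\int_0^1r^{q-1}(1-r)^{\frac p2-1}(1+rs^2)^\nu\,dr .
\end{equation}
Let $\mathcal R$ be the algebra of functions of $\theta$ generated by $c^{\pm1}$ and $s^{\pm1}$.

\begin{theorem}\label{thm:all}
Let $n\ge1$, and let $\psi$ and $F$ be arbitrary. Then
\begin{equation}\label{all}
a_n(F,\theta)=a_n^D(F)+\sum_{j,p,q}I_{jpq}\,e^{j\theta}\,\Phi^{(m-n-2)/2}_{p,q}.
\end{equation}
The sum is over finitely many integers with $p\equiv n+1\pmod 2$. The $I_{jpq}$ are local boundary integrals, independent of $\theta$, which are determined by \eqref{ric} and \eqref{red} below. Moreover:
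\begin{enumerate}
\item If $n$ is odd, then $a_n(F,\theta)\in\mathcal R$.
\item If $n<m$ is even, then $a_n(F,\theta)$ is a Laurent polynomial in $e^\theta$.
\item If $n\ge m$ is even, then $a_n(F,\theta)\in\mathcal R+\theta\mathcal R$.
\item If $n<m$ is even and $\psi\gt=-\gt\psi$, then $a_n(f,\theta)$ is a linear combination of the $e^{2k\theta}$ with $k\in\mathbb Z$ and $|2k|\le m-n$.
\end{enumerate}
\end{theorem}

Assertion (4) extends to even $n<m$ the stability theorem of \cite{GK}, which is the same statement for $n=m$ and $f=1$.

We first evaluate the integrals that will occur. For $\xi\in\mathbb R^d$ and $z>0$ let
$$
w=(|\xi|^2+z)^{1/2},\qquad \Delta=|\xi|^2+c^2z .
$$
Let $b$ be a finite sum of terms $Z(\xi)w^{-p}\Delta^{-q}$, with $Z$ a polynomial. If $b$ is homogeneous of degree $2\nu-d$ in $(\xi,\sqrt z)$, define $\langle b\rangle$ by
$$
\pi^{-d/2}\int(-\partial_z)^Nb\,d\xi=\Gamma(N-\nu)\,z^{\nu-N}\langle b\rangle\qquad(N\text{ large}).
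$$
This number does not depend on $N$, and
$$
\langle\partial_zb\rangle=-\langle b\rangle,\qquad \langle zb\rangle=-(\nu+1)\langle b\rangle .
$$
Put $\mathbb E[Z]=\pi^{-d/2}\int Ze^{-|\xi|^2}d\xi$.

\begin{lemma}\label{lem:int}
If $Z$ is homogeneous and $2\nu=d+\deg Z-p-2q$, then
$$\langle Zw^{-p}\Delta^{-q}\rangle=\mathbb E[Z]\,\Phi^\nu_{p,q}.$$
\end{lemma}

\begin{proof}
For $p,q>0$ we have
\begin{equation}\label{feyn}
w^{-p}\Delta^{-q}=\int_0^1dr\,\frac{r^{q-1}(1-r)^{\frac p2-1}}{\Gamma(\frac p2)\Gamma(q)}\int_0^\infty dt\,t^{\frac p2+q-1}e^{-t|\xi|^2-t(1+rs^2)z}.
\end{equation}
Apply $(-\partial_z)^N$, integrate over $\xi$ and then over $t$, and use \eqref{euler}. The other cases follow by analytic continuation in $p$ and $q$.
\end{proof}

We next reduce the problem to the boundary. Trivialize $V$ by parallel transport in $x$ and multiply sections by $(\det h_x/\det h_0)^{1/4}$. Then
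$$
P=\gamma_m(\partial_x+\cA)+\psi ,
$$
where $\cA$ is the Dirac operator of the level surface \cite{BGM}. It commutes with $\gt$ and anticommutes with $\gamma_m$. Its principal symbol is $\gt\ba$, where $\ba=i\xi_a\chi\gamma_a$. The matrix $\ba$ commutes with $\gt$ and $\gamma_m$, and $\ba^2=|\xi|^2$.

For large $z$, let $K$ be the Poisson operator of the Dirichlet problem for $P^2+z+\epsilon F$. Define the Dirichlet-to-Neumann operator $\Lambda$ on each level surface by $\varphi'=-\Lambda\varphi$ for solutions $\varphi$ inside that surface. If $P^2=-\partial_x^2+\mathfrak p\partial_x+\mathfrak q$ with $\mathfrak q$ tangential, then, as in \cite{LU},
\begin{equation}\label{ric}
\Lambda^2-\Lambda'+\mathfrak p\Lambda=\mathfrak q+z+\epsilon F .
\end{equation}

We use the following standard facts about classical pseudodifferential operators with a parameter $z$ of weight two \cite{BFK,Gr}. The operator $\Lambda$ is of this kind, with principal symbol $w$. An operator with invertible principal symbol has an inverse of the same kind for large $z$. After sufficiently many $z$-derivatives, the expansion of a trace as $z\to\infty$ is obtained by integrating the homogeneous components $\sigma_k$ of the symbol.

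Let $V_\pm$ be the eigenbundles of $\gt$. For $u\in V_+|_{\partial M}$ put
$$
\iota u=\tfrac1{\sqrt2}\bigl(e^{\theta/2}u+e^{-\theta/2}\gamma_mu\bigr),\qquad T=\iota^*(\Lambda-\cA+\gamma_m\psi)\iota .
$$

\begin{lemma}\label{lem:red}
We have
\begin{equation}\label{red}
a_n(F,\theta)-a_n^D(F)=(4\pi)^{-d/2}\bint\bigl\langle\tr\sigma_{-n-1}(T^{-1}\partial_\epsilon T)\bigr\rangle\Big|_{\epsilon=0}.
\end{equation}
\end{lemma}

\begin{proof}
The fixed space of $\Theta\chi$ is $\iota V_+$, and $\gamma_m$ maps it onto its orthogonal complement. Put $\mathcal N\varphi=\iota^*(\gamma_mP\varphi)|_{\partial M}$. The boundary conditions then read $\varphi|_{\partial M}\in\iota V_+$ and $\mathcal N\varphi=0$, and $T=\mathcal NK\iota$. The principal symbol of $T$ is $cw-s\ba$, with inverse $(cw+s\ba)/\Delta$. So $T$ is invertible for large $z$, and the resolvents of the two problems are related by
$$
R_\theta=R_D-K\iota\,T^{-1}\mathcal NR_D .
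$$
Since $\partial_\epsilon K=-R_DFK$, cyclicity of the trace gives
$$
\Tr\partial_z^N\{F(R_\theta-R_D)\}=\Tr\partial_z^N\{T^{-1}\partial_\epsilon T\}.
$$
Now use $(-\partial_z)^NR=\int_0^\infty t^Ne^{-tz}e^{-tP^2}dt$ and compare powers of $z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Consider finite sums of terms $e^{j\theta}Zw^{-p}\Delta^{-q}$, where $Z$ is a matrix polynomial in $\xi$ with smooth coefficients independent of $\theta$. They form an algebra which is closed under differentiation. Because $w$ is scalar, \eqref{ric} expresses $2w\sigma_k(\Lambda)$ through components of higher degree. Hence every $\sigma_k(\Lambda)$ and $\sigma_k(T)$ lies in this algebra. So does $(cw+s\ba)/\Delta$, and therefore so does every $\sigma_k(T^{-1})$. Lemmas \ref{lem:int} and \ref{lem:red} now give \eqref{all}. Only polynomials of even degree contribute, whence $p\equiv n+1\pmod2$.

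Let $\nu=(m-n-2)/2$. In case (2), $\nu$ is a non-negative integer, and the hypergeometric series terminate. For (1) and (3) we apply $c^2w^2=\Delta+s^2|\xi|^2$ repeatedly, until each term has $p\ge1$ or $q=0$. If $q=0$, then $\Phi^\nu_{p,q}$ is constant. So it suffices to examine \eqref{euler}.

If $n$ is odd, then $p$ is even and $\nu\in\frac12+\mathbb Z$. Taking $1+rs^2$ as the variable shows that \eqref{euler} lies in $\mathcal R$. If $n$ is even, then $p$ is odd and $\nu\in\mathbb Z$. With $1-r=v^2$, the integrand becomes a polynomial in $v^2$ times $(c^2-s^2v^2)^\nu$. Partial fractions reduce the integral to elements of $\mathcal R$ and multiples of
$$
\int_0^1\frac{dv}{c^2-s^2v^2}=\frac\theta{cs}.
$$
This proves (1) and (3).

In (4) we may take $f=1$, by \eqref{conf}. Now $P^2$ preserves $V_\pm$. On $V_+|_{\partial M}$ define, at $\epsilon=0$,
$$Xu=(\gamma_mPKu)|_{\partial M},\qquad Yu=(PK\gamma_mu)|_{\partial M}.$$
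Since $P$ preserves solutions of $(P^2+z)\varphi=0$, we have $PKu=-K\gamma_mXu$ and $PK\gamma_mu=KYu$. Applying $P$ gives $YX=XY=z$. The operators $\alpha=\frac12(X+Y)$ and $B=\frac12(Y-X)$ therefore commute. They do not depend on $\theta$, the principal symbol of $B$ is $\ba$, and
\begin{equation}\label{susy}
T=c\alpha-sB,\qquad \alpha^2=B^2+z,\qquad T^{-1}\partial_\theta T=(csz-\alpha B)(B^2+c^2z)^{-1}.
\end{equation}
For $F=1$ we have $\partial_\epsilon=\partial_z$. Also $\partial_\theta(T^{-1}\partial_zT)$ and $\partial_z(T^{-1}\partial_\theta T)$ differ by a commutator. Hence
$$
\partial_\theta a_n(1,\theta)=-(4\pi)^{-d/2}\bint\langle\tr\sigma_{1-n}(T^{-1}\partial_\theta T)\rangle .
$$
The symbol of $(B^2+c^2z)^{-1}$ depends on $\theta$ only through powers of $\Delta$. Put $l=(m-n)/2$. By Lemma \ref{lem:int}, the term $\alpha B$ contributes a polynomial in $s^2$ of degree at most $l$. The term $csz$ contributes $cs$ times a polynomial in $s^2$ of degree at most $l-1$. Thus $\partial_\theta a_n$ is a combination of the $e^{2k\theta}$ with $|k|\le l$. By (2), integration produces no term linear in $\theta$.
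\end{proof}

\section{The coefficients $a_3$ and $a_4$}

We introduce four functions, defined at $\theta=0$ by continuity:
$$
\kappa_0=c^{d-2},\quad \kappa_1=\frac{2(c^d-1)}{d\,s^2},\quad \kappa_2=\frac{2(c^2\kappa_1-1)}{(d+2)s^2},\quad \kappa_3=\frac{\kappa_0-1}{s^2}.
$$
For $\nu=(m-3)/2$, equation \eqref{euler} gives $\Phi^\nu_{2,1}=\kappa_1$, $\Phi^\nu_{4,1}=\kappa_2$ and $\Phi^\nu_{2,2}=\kappa_1-\kappa_2$. Put $\eta_a=\Theta\chi\gamma_a$ and $Q(C)=\Tr_V(C\psi C\psi)$.

\begin{theorem}\label{thm:a3}
For every even $m$ and every $\psi$,
\begin{align*}
a_3(f,\theta)=(4\pi)^{-d/2}\bint\Bigl\{&f\,(d_V\mathcal G+\mathcal L+\mathcal Q)+f'\mathcal F+\frac{d_V\,d\,(\kappa_1-1)}{16(d-2)}f''\\
&+\frac{cs\kappa_3}{4(d-2)}f_{:a}\Tr_V(\psi\gt\gamma_a)\Bigr\},
\end{align*}
where
\begin{align*}
\mathcal G={}&\frac{1-\kappa_0}{48}\hat\tau+\frac{1-\kappa_1}{16}\rho_{mm}+\frac{4\kappa_1+4\kappa_2-5}{128}H^2+\frac{3-6\kappa_1+4\kappa_2}{64}\tr L^2,\\
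8\mathcal L={}&-\Tr_V\bigl\{\psi'(d\,s\kappa_1+2c\kappa_0\gt+2cs\kappa_3\chi)+2cs\kappa_3\,\chi\gamma_a\Omega_{ma}\bigr\}\\
&+H\Tr_V\bigl\{\psi\bigl((d-1)s\kappa_1+c(2\kappa_0-\kappa_1)\gt+2cs\kappa_3\chi\bigr)\bigr\},\\
16\mathcal Q={}&\kappa_0\Bigl\{(d-2)Q(\Theta+\chi)-\sum_aQ(\gamma_a+\eta_a)\Bigr\}\\
&+\frac{\kappa_1}2\Bigl\{d\,Q(\Theta)-d\,Q(\chi)+\sum_a\bigl(Q(\eta_a)-Q(\gamma_a)\bigr)\Bigr\}\\
&+Q(\chi)+Q(\gt)+Q(\gamma_m)+2\sum_aQ(\gamma_a)-(2d-3)Q(1),\\
\mathcal F={}&\frac{d_VH}{64}\Bigl\{3-4\kappa_1-\frac{2(d+2)}{d-2}(2\kappa_2-1)\Bigr\}\\
&-\frac18\Tr_V\Bigl\{\psi\Bigl(d\,s\kappa_1+\frac{2(d-1)\kappa_0-d\,\kappa_1}{d-2}\,c\gt+\frac{2(d-1)}{d-2}\,cs\kappa_3\chi\Bigr)\Bigr\}.
\end{align*}
\end{theorem}

The dependence of $a_4$ on $\theta$ involves only five invariants:
\begin{gather*}
J_0=(\hat\rho_{ab}-\tfrac12\hat\tau\delta_{ab})L_{ab},\qquad J_1=\tr(L''+4LL'+2L^3),\qquad J_2=HH'+2\tr LL',\\
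J_3=H\tr L^2+2\tr L^3,\qquad J_4=H^3+6H\tr L^2+8\tr L^3 .
\end{gather*}
Put $\cJ_i=(m-4)fJ_i-D_i$, where
\begin{align*}
D_0&=(d-2)\bigl(L_{ab}f_{:ab}-Hf_{:aa}-\tfrac12\hat\tau f'\bigr),\\
D_1&=d\,f'''+5Hf''+(7H'+10\tr L^2)f'+3Hf_{:aa}+4L_{ab}f_{:ab},\\
D_2&=(d+2)(Hf''+H'f')+(H^2+2\tr L^2)f'+Hf_{:aa}+2L_{ab}f_{:ab},\\
D_3&=\bigl(2H^2+(d+6)\tr L^2\bigr)f',\\
D_4&=3(d+4)(H^2+2\tr L^2)f'.
\end{align*}
Define
$$
M_j=\int_0^1v^{2j}(c^2-s^2v^2)^{(m-4)/2}dv,\qquad \mu_j=\frac1{m-4}\Bigl(M_j-\frac1{2j+1}\Bigr).
$$
For $m\ge6$ these are polynomials in $s^2$. For $m=4$ we take the limit, which is
\begin{equation}\label{mu4}
\mu_j=\frac1{2j+1}\Bigl(\theta\coth^{2j+1}\theta-\sum_{i=0}^j\frac{\coth^{2j-2i}\theta}{2i+1}\Bigr).
\end{equation}

\begin{theorem}\label{thm:a4}
Let $m\ge4$ and $\psi=0$. Then
\begin{align*}
a_4(f,\theta)=a_4(f,0)-\frac{d_V}{24(4\pi)^{m/2}}\bint\bigl\{&2\mu_0\cJ_0+6\mu_1\cJ_1-(6\mu_1+10\mu_2)\cJ_2\\
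&-(9\mu_1+16\mu_2)\cJ_3+(\mu_1+2\mu_2+2\mu_3)\cJ_4\bigr\}.
\end{align*}
Here $a_4(f,0)$ is the known coefficient for mixed boundary conditions \cite{BG,Va}.
\end{theorem}

\begin{remark}
For $m=4$ this is the local conformal anomaly. Its integral against $f=1$ is independent of $\theta$, as \cite{GK} requires, but the anomaly itself is not. The coefficient of $f'''$ and \eqref{mu4} show that the term $\theta\mathcal R$ in Theorem \ref{thm:all}(3) cannot be omitted.
\end{remark}

We begin the proofs by listing the invariants that can occur.

\begin{lemma}\label{lem:inv}
The following statements hold modulo tangential divergences.
\begin{enumerate}
\item The integrand of $a_3(1,\theta)$ is a universal linear combination of $d_V\hat\tau$, $d_VH'$, $d_VH^2$, $d_V\tr L^2$ and $\Tr_V(\chi\gamma_a\Omega_{ma})$, plus universal linear forms in $\psi'$ and $H\psi$, plus a universal quadratic form in $\psi$.
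\item If $\psi=0$ and $m\ge6$, the integrand of $a_4(1,\theta)-a_4^D(1)$ is $d_V$ times a universal linear combination of
$$H'',\quad HH',\quad \tr LL',\quad H^3,\quad H\tr L^2,\quad \tr L^3,\quad \hat\tau H,\quad \hat\rho_{ab}L_{ab}.$$
\item If $\psi=0$ and $m=4$, the part of the boundary integrand of $a_4(f,\theta)$ that changes sign with the orientation is a universal multiple of $d_Vf\varepsilon_{abc}L_{ae}L_{be:c}$.
\end{enumerate}
The multipliers of the purely metric invariants in (1) and (2) are even in $\theta$.
\end{lemma}

\begin{proof}
The boundary integrand of $a_n$ is an invariant polynomial of weight $n-1$ \cite{Gil}. Its variables are $L$ and $\psi$, of weight one, the curvature of $\partial M$ and the twisting curvature, of weight two, and their derivatives. Terms without $\psi$ are listed by Weyl's theorem for $SO(d)$. The twisting curvature can enter only linearly, through its trace. By antisymmetry and the Bianchi identity it gives divergences, apart from $\Tr_V(\chi\gamma_a\Omega_{ma})$, which is non-zero only for $m=2$. Since $L$ is symmetric, the only contraction with $\varepsilon$ that survives for $m\ge4$ is the one in (3).

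The connection $\nabla_a+\frac12L_{ab}\gamma_m\gamma_b$ makes $\gamma_m$ and the tangential Clifford multiplication parallel. Terms linear in a tangential derivative of $\psi$ are therefore divergences. As an $SO(d)$-module, the Clifford algebra is a sum of exterior powers and contains no trace-free symmetric $2$-tensors. So $L$ pairs with $\psi$ only through $H$.

Finally, let $\psi=0$. Reversing the orientation replaces $\Theta\chi$ by $-\Theta^{-1}\chi$. Conjugation by $\gt$ preserves $P^2$ and turns this into $\Theta^{-1}\chi$. Thus reversing the orientation has the same effect as $\theta\to-\theta$.
\end{proof}

\section{Special case calculations}

In this section $F=1$, and by locality we consider one boundary component at a time. Integrands are written without the factor $(4\pi)^{-d/2}$.

\begin{lemma}\label{lem:geo}
The purely metric part of the integrand of $a_3(1,\theta)$ is $d_V\mathcal G$. If $\psi=0$ and $m\ge6$, then
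\begin{align}
a_4(1,\theta)=a_4^D(1)-\frac{d_V}{24(4\pi)^{m/2}}\bint\bigl\{&2M_0J_0+6M_1J_1-(6M_1+10M_2)J_2\label{a4one}\\
&\hspace{-1cm}-(9M_1+16M_2)J_3+(M_1+2M_2+2M_3)J_4\bigr\}.\notag
\end{align}
\end{lemma}

\begin{proof}
\emph{Extrinsic terms.} Take the Dirac operator on $T^d\times[0,1]$ with $h_x=\sum_ae^{2\phi_a(x)}dy_a^2$ and $\phi_a(0)=0$. These metrics separate all the metric invariants in Lemma \ref{lem:inv}(1) and (2) that do not contain $\hat\rho$ or $\hat\tau$. Symbols are independent of $y$, so the integrand in \eqref{red} is $-\langle\cdot\rangle$ applied to the part of $\log\det T$ of degree $1-n$.

Identify $\ba$ with the vector $(\xi_ae^{-\phi_a})$, so that $\ba'=L\ba$ and the anticommutator of two vectors is twice their scalar product. Here $\mathfrak p=0$ and $\mathfrak q=\cA^2-\cA'$. For $X=\Lambda-\ba$ on $V_+$, equation \eqref{ric} becomes
$$
X'=X^2+\ba X+X\ba-z .
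$$
Substitution shows that its formal solution is $X=\alpha-\bb$, where the scalar $\alpha$ and the vector $\bb$ are defined recursively by
\begin{equation}\label{vec}
\bb=\ba+D\bb,\qquad D=(2\alpha)^{-1}\partial_x,\qquad \alpha^2=z+u,\qquad u=|\bb|^2 .
\end{equation}
Then $Y=zX^{-1}=\alpha+\bb$, and $T=c\alpha-s\bb$ by \eqref{susy}. Since $T(\xi)T(-\xi)=u+c^2z$, the part of $\log\det T$ that is even in $\xi$ equals $\frac14d_V\log(u+c^2z)$.

Put $\sigma=|\ba|^2$ and $\omega=|\ba'|^2$. From \eqref{vec} we get $u=\sigma+\alpha'-|D\bb|^2$. Up to terms with four derivatives, $|D\bb|^2=(1+D)(\omega/4\alpha^2)$. Ordering by the number of derivatives, we find $\alpha_0=w$ and
\begin{gather*}
u_1=\frac{\sigma'}{2w},\quad \alpha_1=\frac{\sigma'}{4w^2},\quad u_2=\frac{\sigma''-\omega}{4w^2}-\frac{\sigma'^2}{4w^4},\quad \alpha_2=\frac{\sigma''-\omega}{8w^3}-\frac{5\sigma'^2}{32w^5},\\
u_3=\frac{\sigma'''-2\omega'}{8w^3}-\frac{\sigma'(8\sigma''-7\omega)}{16w^5}+\frac{25\sigma'^3}{64w^7}.
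\end{gather*}
Write $[C]=\xi\cdot C\xi$. At $x=0$ we have
$$
\sigma'=2[L],\quad \omega=[L^2],\quad \sigma''=[2L'+4L^2],\quad \sigma'''-2\omega'=2[L''+4LL'+2L^3].
$$
The parts of $\log(u+c^2z)=\log(\Delta+u_1+u_2+\cdots)$ of degree $-2$ and $-3$ are thus
\begin{align*}
\ell_2={}&\frac{[2L'+3L^2]}{4w^2\Delta}-[L]^2\Bigl(\frac1{w^4\Delta}+\frac1{2w^2\Delta^2}\Bigr),\\
\ell_3={}&\frac{[L''+4LL'+2L^3]}{4w^3\Delta}-\frac{[L][16L'+25L^2]}{8w^5\Delta}-\frac{[L][2L'+3L^2]}{4w^3\Delta^2}\\
&+[L]^3\Bigl(\frac{25}{8w^7\Delta}+\frac1{w^5\Delta^2}+\frac1{3w^3\Delta^3}\Bigr).
\end{align*}
The Gaussian means of $[C]$, $[L][C]$ and $[L]^3$ are $\frac12\tr C$, $\frac14(H\tr C+2\tr LC)$ and $\frac18J_4$. Lemma \ref{lem:int} gives
\begin{align*}
\langle\ell_2\rangle={}&\tfrac18\kappa_1(2H'+3\tr L^2)-\tfrac18(\kappa_1+\kappa_2)(H^2+2\tr L^2),\\
\langle\ell_3\rangle={}&\tfrac18\Phi_{3,1}J_1-(\tfrac12\Phi_{5,1}+\tfrac18\Phi_{3,2})J_2-(\tfrac{25}{32}\Phi_{5,1}+\tfrac3{16}\Phi_{3,2})J_3\\
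&+(\tfrac{25}{64}\Phi_{7,1}+\tfrac18\Phi_{5,2}+\tfrac1{24}\Phi_{3,3})J_4,
\end{align*}
with $\nu=(m-4)/2$ in the second formula. The integrand of $a_n-a_n^D$ is $-\frac14d_V\langle\ell_{n-1}\rangle$. Putting $1-r=v^2$ in \eqref{euler}, we obtain the terms $J_1,\dots,J_4$ of \eqref{a4one}.

\emph{Intrinsic terms.} Take a family of metrics on a closed spin manifold $N$, and denote its initial derivative by a dot. Give $N\times[0,1]$ the metric $dx^2+h_{\beta x}$ with $\beta$ small. Then $\hat\tau$ is the only invariant in $a_3$ at $\beta=0$. The only invariants in $a_4$ that are linear in $\beta$ are $\hat\tau H$ and $\hat\rho_{ab}L_{ab}$. By Lemma \ref{lem:inv} we may average over $\pm\theta$.

Let $A=\cA|_{V_+}$, and let $w$ and $\Delta$ now denote the operators obtained by replacing $|\xi|^2$ with $A^2$. By the Lichnerowicz formula,
\begin{equation}\label{lich}
\Tr e^{-tA^2}\sim\tfrac12d_V(4\pi t)^{-d/2}\int_Ndy\,\bigl(1-\tfrac1{12}t\hat\tau+\cdots\bigr).
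\end{equation}
Write $T=T_0+\beta T_1+\cdots$, where $T_0=cw-sA$. The average of $T_0^{-1}\partial_zT_0$ is $\frac12(c^{-2}A^2+z)^{-1}$. It adds $\frac12\Tr e^{-tA^2/c^2}$ to the heat trace, and hence $-\frac1{48}d_V\kappa_0\hat\tau$ to the integrand of $a_3$. The Dirichlet integrand is $\frac1{384}d_V(8\tau+8\rho_{mm}-7H^2+10\tr L^2)$ by \cite{BG}. Adding these two terms to $-\frac14d_V\langle\ell_2\rangle$ and using \eqref{gauss} gives $d_V\mathcal G$.

To first order in $\beta$, equation \eqref{ric} gives $wT_1+T_1w=\dot T_0$. The first variation of $\Tr(T^{-1}\partial_zT)$ is $\partial_z\Tr(T_0^{-1}T_1)$, all traces being taken after sufficiently many $z$-derivatives. By cyclicity,
$$
\Tr(T_0^{-1}T_1)=\Tr\bigl((2wT_0)^{-1}\dot T_0\bigr).
$$
The average of this over $\pm\theta$ is $\frac14\Tr\{(A^2)^{\textstyle\cdot}\,w^{-1}\Delta^{-1}\}$. Now
$$
\Tr\{(A^2)^{\textstyle\cdot}e^{-tA^2}\}=-t^{-1}(\Tr e^{-tA^2})^{\textstyle\cdot},\qquad \beta\Bigl(\int_N\hat\tau\Bigr)^{\textstyle\cdot}=2\int_NJ_0 .
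$$
By \eqref{lich}, the coefficient of $(4\pi t)^{-d/2}$ in $\beta\Tr\{(A^2)^{\textstyle\cdot}e^{-tA^2}\}$ is $\frac1{12}d_V\int_NJ_0$. Inserting this in \eqref{feyn} gives the contribution $-\frac1{48}d_V\Phi_{1,1}J_0$ to the integrand of $a_4$. Since $\Phi_{1,1}=2M_0/\sqrt\pi$, this is the remaining term of \eqref{a4one}.
\end{proof}

\begin{remark}
The mixed boundary formulae were not used, so they provide a check. At $\theta=0$ we get $\mathcal G=\frac1{128}(H^2-2\tr L^2)$, and the brace in \eqref{a4one} becomes $2J_0+2J_1-4J_2-\frac{31}5J_3+\frac{107}{105}J_4$. Both agree with the formulae in \cite{Va}, the second in all eight invariants.
\end{remark}

We next turn to the potential.

\begin{lemma}\label{lem:pot}
The integrand of $a_3(1,\theta)$ is $d_V\mathcal G+\mathcal L+\mathcal Q$.
\end{lemma}

\begin{proof}
We perturb the flat cylinder over $T^d$ near one end. Moving the other end to infinity changes the kernels below by exponentially small terms. By Poisson summation we may integrate over the Fourier modes $\xi$ instead of summing.

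On each mode the unperturbed operator is $\gamma_m\partial_x+\bv$, where $\bv=i\xi_a\gamma_a=\ba\chi$. For $\lambda=\pm i\sqrt z$ put
$$
G=\bv+\lambda,\quad G_\pm=G\mp w\gamma_m,\quad \bn=\ba+w\gt+\lambda\chi,\quad \br=\frac{cw+s\ba}{w-\lambda s},\quad \varrho=\br\bn .
$$
The resolvent at $\lambda$ has the kernel
$$
R(x,\tilde x)=\frac1{2w}\Bigl\{G_{\operatorname{sgn}(x-\tilde x)}\,e^{-w|x-\tilde x|}+\varrho\,e^{-w(x+\tilde x)}\Bigr\}.
$$
To verify this, write $V=V_+\oplus\gamma_mV_+$. Then $\gt$ and $\chi$ are the Pauli matrices $\sigma_3$ and $\sigma_1$, $\gamma_m=\chi\gt$, and $\ba$ may be treated as a scalar. One finds $(\bv-\lambda-w\gamma_m)\bn=0$, which is the differential equation. The first row of $G_-+\varrho$ is $e^\theta$ times the second, which is the boundary condition.

A perturbation $W(x)$ of $P$ changes $\Tr(P^2+z)^{-1}$ by
$$
\partial_z\sum_{\lambda=\pm i\sqrt z}\bigl\{\Tr RW-\tfrac12\Tr RWRW+\cdots\bigr\}.
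$$
Let $w^{-2}b$ be the part of the brace of degree $-2$, and let $b^{\rm ev}$ be the part of $b$ that is even in both $\lambda$ and $\xi$. The contribution to the integrand of $a_3$ is $-2\langle b\rangle_*$, where $\langle b\rangle_*=\langle w^{-2}b^{\rm ev}\rangle$. As $b$ has degree zero, we may write it with $w=1$. Then
$$
\lambda^2=-z,\qquad \ba^2=1-z,\qquad \Delta=1+s^2z,\qquad (1-\lambda s)^{-1}=(1+\lambda s)/\Delta .
$$
Put $U=\frac12d\,\kappa_1$, so that $s^2U=c^2\kappa_0-1$ and $U=\kappa_0+\kappa_3$. Lemma \ref{lem:int} gives
\begin{gather*}
\langle1\rangle_*=1,\qquad \langle\ba^2\rangle_*=\tfrac d2,\qquad \langle\Delta^{-1}\rangle_*=\kappa_0,\qquad \langle\ba^2\Delta^{-1}\rangle_*=U,\\
\langle\ba^2\Delta^{-2}\rangle_*=\tfrac d2\kappa_0,\qquad \langle c^2z\Delta^{-2}\rangle_*=-\tfrac{d-2}2\kappa_0 .
\end{gather*}
All the integrals below reduce to these.

\emph{The term $\psi'$.} From $\Tr R\psi$ we get $b=\frac18\Tr_V(\varrho\psi')$. Here
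$$
\varrho^{\rm ev}=(s\ba^2+c\gt-csz\chi)/\Delta,\qquad \langle\varrho\rangle_*=sU+c\kappa_0\gt+cs\kappa_3\chi .
$$
This gives the $\psi'$ term of $\mathcal L$. For $m=2$, a connection form $\omega_1(x)dy_1$ with $\omega_1(0)=0$ defines the same operator as the potential $\gamma_1\omega_1$. So $\Tr_V(\chi\gamma_a\Omega_{ma})$ has the same multiplier as $\Tr_V(\chi\psi')$.

\emph{The term $H\psi$.} Take $W=\psi+\phi(x)\bv$, with $\psi$ constant and $\phi=Hx/d$ near $x=0$. This corresponds to $h_x=(1+\phi)^{-2}h_0$. The products $G_\pm\bv G_\mp=2\lambda\bv(G\pm w\gamma_m)$ have no even part, so only terms containing $\varrho$ contribute. The integrals of $\tilde xe^{-2w(x+\tilde x)}$ over the quadrant and of $\tilde xe^{-2wx}$ over $\tilde x<x$ both equal $(2w)^{-3}$. The integral of $\tilde xe^{-2w\tilde x}$ over $\tilde x>x$ is twice as large. Hence $b=-\frac H{32d}\Tr_V(\psi\mathcal M)$, where
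$$
\mathcal M=\varrho\bv\varrho+(G_++2G_-)\bv\varrho+\varrho\bv(G_-+2G_+).
$$
We have $\bn\chi\bn=2\lambda\bn$, $G_+\chi\bn=\bn\chi G_-=2\ba\bn$ and $G_-\chi\bn+\bn\chi G_+=4\lambda G$. Therefore
\begin{align*}
\mathcal M&=2\lambda\ba\br^2\bn+4\ba^2\br\bn+8\lambda\ba\br G,\\
\mathcal M^{\rm ev}&=4\ba^2\Delta^{-2}\bigl\{s(\Delta-2z(c^2+\Delta))+c(2-\Delta)\gt-2csz(1+\Delta)\chi\bigr\},\\
\langle\mathcal M\rangle_*&=4(d-1)sU+4c(d\,\kappa_0-U)\gt+4d\,cs\kappa_3\chi .
\end{align*}
This gives the rest of $\mathcal L$.

\emph{The quadratic term.} Take $W=\psi$, constant near $x=0$. The even part of $\Tr_V(G_+\psi(\tilde x)G_-\psi(x))$ is symmetric in $x$ and $\tilde x$. Use the variables $x-\tilde x$ and $\frac12(x+\tilde x)$. The part of $\Tr R\psi R\psi$ without $\varrho$ then consists of an interior term of degree $-1$, the boundary term $-(2w)^{-4}\Tr_V(G_+\psi G_-\psi)$, and terms of degree at most $-3$. In the parts with $\varrho$, each integral over $x>\tilde x$ or $x<\tilde x$ with one factor $\varrho$ equals $(2w)^{-2}$, and so does the integral over the quadrant with two. Thus, up to odd terms,
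$$
-32\,b=\Tr_V\bigl(\varrho\psi\varrho\psi+4G\psi\varrho\psi-G\psi G\psi+\gamma_m\psi\gamma_m\psi\bigr).
$$
Insert
$$(1-\lambda s)\varrho=s\ba^2+c\gt+c\lambda\chi+i\xi_a(\lambda s\gamma_a+\eta_a)$$
and replace $\xi_a\xi_b$ by $\ba^2\delta_{ab}/d$. The coefficients of $\Tr_V(C_1\psi C_2\psi)$ in $-32\,b^{\rm ev}$ are as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
C_1,C_2&\text{coefficient}&\langle\text{coefficient}\rangle_*\\ \hline
1,1&s^2\ba^4(2-\Delta)\Delta^{-2}-4s^2z\ba^2\Delta^{-1}+z&(d-1)(c^2\kappa_0-2)+U\\
1,\gt&2cs\ba^2(2-\Delta)\Delta^{-2}-4csz\Delta^{-1}&2cs((d-2)\kappa_0+U)\\
\gt,\gt&c^2(2-\Delta)\Delta^{-2}&(1+(d-1)s^2)\kappa_0\\
1,\chi&-4c^3z\Delta^{-2}&2(d-2)c\kappa_0\\
\gt,\chi&-4c^2sz\Delta^{-2}&2(d-2)s\kappa_0\\
\chi,\chi&-c^2z(2-\Delta)\Delta^{-2}&(d-2)\kappa_0+1-U\\
\gamma_m,\gamma_m&1&1\\
\gamma_a,\gamma_a&\ba^2(4-\Delta^{-1}-2\Delta^{-2})/d&2-\kappa_0-\frac12\kappa_1\\
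\gamma_a,\eta_a&-4\ba^2\Delta^{-2}/d&-2\kappa_0\\
\eta_a,\eta_a&-\ba^2(2-\Delta)\Delta^{-2}/d&\frac12\kappa_1-\kappa_0
\end{array}
$$
Expanding $16\mathcal Q$ with $\Theta=c+s\gt$ gives exactly the last column.
\end{proof}

\begin{remark}
Replace $\psi$ by $\psi+\epsilon$ in Lemma \ref{lem:pot} and differentiate. This reproduces the multipliers of the unsmeared second eta coefficient found by other means in \cite[Section 6]{KKSW}.

The term $\Tr_V(\varrho\psi)/4w^2$ of $\Tr R\psi$ gives the multipliers $c_3,\dots,c_6$ of $a_2$ in \cite{EGK}. With the inward normal and $\gamma_m^2=-1$, their common sign is opposite to the one printed in the arXiv version of that paper. The sign can be tested at $\theta=0$ with $\psi=\epsilon\gt$. Then $\|P\varphi\|^2$ contains $+\epsilon\int_{\partial M}|\varphi|^2$, so $c_5$ must be negative.
\end{remark}

\section{Conformal rescalings}

We now recover the smeared coefficients from \eqref{conf}. For an invariant $J$ of weight $n-1$, the rescaling of $J$ and of $dy$ contributes $(m-n)fJ$ to $\delta_f\int J$. Let $\bar\delta$ denote the rest of the variation, and let $\equiv$ denote equality modulo divergences. The usual conformal transformation laws and \eqref{gauss} give
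\begin{gather*}
\bar\delta L_{ab}=-f'\delta_{ab},\qquad \bar\delta L'_{ab}=-f''\delta_{ab}-f'L_{ab}-f_{:ab},\qquad \bar\delta\hat\tau\equiv0,\\
\bar\delta\rho_{mm}\equiv-d\,f''+Hf',\qquad \bar\delta(\hat\rho_{ab}-\tfrac12\hat\tau\delta_{ab})=(d-2)(f_{:ee}\delta_{ab}-f_{:ab}),\\
\bar\delta\psi=0,\qquad \bar\delta\psi'=-f'\psi-\tfrac12f_{:a}[\gamma_m\gamma_a,\psi].
\end{gather*}

\begin{proof}[Proof of Theorem \ref{thm:a3}]
Only the twisting curvature contributes to $\Tr_V(\chi\gamma_a\Omega_{ma})$, so $\bar\delta$ annihilates this term, as it does $\mathcal Q$. Also $\Tr_V(\chi[\gamma_m\gamma_a,\psi])=2\Tr_V(\psi\gt\gamma_a)$. Apply the variations above to Lemma \ref{lem:pot} and divide by $m-3=d-2$, which is non-zero since $m$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:a4}]
We need one more variation. The transformation law of $\nabla\rho$ and the Codazzi equation $\rho_{am}=H_{:a}-L_{ab:b}$ give
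\begin{align*}
\bar\delta\rho_{mm;m}&=-(m-2)f'''-(f_{;ii})'-2f'\rho_{mm}+2f_{:a}\rho_{am}\\
&\equiv-d\,f'''+Hf''-(H'-2\tr L^2)f'-3Hf_{:aa}+2L_{ab}f_{:ab}.
\end{align*}
Since $H''=2\tr LL'+\rho_{mm;m}$, it follows that
$$
\bar\delta H''\equiv-d\,f'''-Hf''-3H'f'-3Hf_{:aa}.
$$
Hence $\bar\delta J_i\equiv-D_i$, and $\delta_f\int J_i=\int\cJ_i$. For $m\ge6$, subtract from \eqref{a4one} its value at $\theta=0$ and apply \eqref{conf}. This proves the theorem in those dimensions.

For $m=4$, equation \eqref{conf} gives no information, and we continue in the dimension. Consider $M\times T^{2k}$ for $k\ge1$, with a flat torus of unit volume and the bundle $V\otimes S$, where $S$ is the spinor space of the torus. On the Fourier mode $\zeta\in\mathbb R^{2k}$, the problem consists of $2^{k-1}$ copies of $P\otimes1+|\zeta|\,\gt\otimes\sigma_1$ with chirality $\gt\otimes\sigma_3$. So the traced symbol in \eqref{red}, divided by $2^k$, is a sum of terms
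$$
e^{j\theta}Z(\xi)|\zeta|^{2l}w^{-p}\Delta^{-q}
$$
that does not depend on $k$. Here $w$ and $\Delta$ are formed with $|\xi|^2+|\zeta|^2$. At $\zeta=0$ this sum is the mean of the traced symbols for the two orientations of $M$.

We have $\mathbb E[|\zeta|^{2l}]=k(k+1)\cdots(k+l-1)$, and the Taylor coefficients of $\Phi^\nu_{p,q}$ in $\theta$ are polynomials in $\nu$. By Lemma \ref{lem:int}, each Taylor coefficient of
$$(2\pi)^k\{a_4(f,\theta)-a_4(f,0)\}\qquad\text{on }M\times T^{2k}$$
is therefore a polynomial in $k$. At $k=0$ only the terms with $l=0$ remain, and they give the mean over the two orientations of $M$. The Taylor coefficients of the asserted formula, normalized in the same way, are also polynomials in $k$. The two polynomials agree for all $k\ge1$, hence for $k=0$. Both sides are real analytic in $\theta$, so the theorem holds on $M$ for the mean over orientations.

By Lemma \ref{lem:inv}(3), the formula can now be in error only by a term
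$$g(\theta)\,d_V\bint f\varepsilon_{abc}L_{ae}L_{be:c}$$
with $g$ universal. Take $f=1$. Then all $\cJ_i$ vanish, and $a_4(1,\theta)=a_4(1,0)$ by \cite[Theorem 2.1]{GK}. On a flat boundary $T^3$ with $L_{11}=-L_{22}=\cos y_3$, $L_{12}=\sin y_3$ and $L_{a3}=0$, we have $\varepsilon_{abc}L_{ae}L_{be:c}=2$. Hence $g=0$.
\end{proof}

\section{Concluding remarks}

The angle $\theta$ enters the resolvent symbol through the single denominator $|\xi|^2+z\cosh^2\theta$. For this reason every heat kernel coefficient is an elementary function of $\theta$ on any manifold, as had been observed on balls in \cite{EK}. When $P$ reverses chirality, the identity $XY=z$ reduces the calculation further to the boundary operator $B$, which does not depend on $\theta$.

The explicit formulae given here cover $a_3(f,\theta)$ without restriction, and $a_4(f,\theta)$ for $\psi=0$ and $m\ge4$. We have not written out in invariant form $a_4$ with a potential or with $m=2$, nor the coefficients with a matrix-valued smearing function, such as the chiral anomaly. Theorem \ref{thm:all} applies to these as well, and \eqref{ric} and \eqref{red} reduce each of them to a finite algebraic calculation.

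\end{document}
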